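# A short proof of Roos's transcendental Poincaré series in embedding dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roos found a ring with four generators and five cubic relations whose Poincaré series is transcendental. His proof uses machine computations over $\mathbb Q$, the Avramov spectral sequence, matric Massey products and Lie algebra cohomology. We give a short proof that uses none of these and works over every field.

## 1. Introduction

For a local or connected graded ring $R$ with residue field $k$, put $P_R(Z)=\sum_i\dim_k\operatorname{Tor}_i^R(k,k)\,Z^i$. Anick [A] gave the first ring for which this series is transcendental, and Löfwall and Roos [LR] treated his example by Lie algebra cohomology. It has embedding dimension five. Roos [R] lowered the embedding dimension to four.

**Theorem (Roos).** *Let $k$ be any field and let*
$$R=k[x,y,z,u]\big/\big(x^3,\ x^2y,\ (x+u)(y^2+z^2)+yzu,\ zu^2,\ u^3\big).$$
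*Then*
$$P_R(Z)=\frac{Z(1+Z)^2}{(1+Z)(1-Z-Z^2)^2\prod_{n\ge1}(1-Z^{2n})-1+2Z+2Z^2-4Z^3-4Z^4},$$
*and this series is transcendental. The same holds for the local ring obtained by using $k[[x,y,z,u]]$ instead.*

The only earlier proof I know is the one in [R]. The theorem is Roos's, and what is new here is the proof. I keep his plan of passing to the Koszul homology algebra and applying a formula of Löfwall [L]. Each of his three main steps is replaced by an elementary argument.

1. Roos finds the Koszul homology, and the multiplication table of its 19 generators, by computer. Here they follow from one annihilator, one polynomial identity and a second grading (§2).
2. To return to $R$, Roos shows that the Avramov spectral sequence degenerates. He compares its two sides through degree 10, where the computed resolution of $k$ has rank 22466, and then appeals to the proof of a theorem of Avramov and to matric Massey products. Here a one-paragraph truncation proves the stronger statement that the Koszul complex is formal (§3).
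3. Roos obtains the infinite product from an extension of Lie algebras and a calculation of $H^2$. Here it comes from adjoining derivations to a polynomial ring (§4). The underlying commutator mechanism is that of [A] and [LR].

The computations in [R] were run over $\mathbb Q$, whereas the argument below is independent of the characteristic. It assumes only standard homological algebra: Koszul complexes, mapping cones, the bar complex and semifree resolutions. Löfwall's formula is reproved.

## 2. The Koszul homology

Let $Q=k[x,y,z,u]$ and $\mathfrak m=(x,y,z,u)$. Let $\bar Q=k[y,z]$, regarded also as the $Q$-module $Q/(x,u)$. Put
$$J=(x^3,x^2y,zu^2,u^3),\qquad S=Q/J,$$
$$p=y^2+z^2,\qquad q=p+yz,\qquad f=px+qu.$$
Then $R=S/fS$. The forms $p$ and $q$ are coprime over every field, since neither $y$ nor $z$ divides $p$.

Let $\Lambda$ be the exterior algebra on $e_x,e_y,e_z,e_u$. For a $Q$-module $M$, the Koszul complex $M\otimes\Lambda$, with $\partial e_x=x$ and so on, has homology $H(M)=\operatorname{Tor}^Q(M,k)$. Write $K=R\otimes\Lambda$ and $H=H(R)$. We use three gradings:

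- the *homological degree* $i$, written $|\cdot|$, which counts the $e$'s;
- the *internal degree* $j$, which counts all variables and all $e$'s;
- the *$(y,z)$-degree*, which counts only $y,z,e_y,e_z$.

The last one is defined on $K$ because $f$ is homogeneous of $(y,z)$-degree 2. We call $j-i$ the *level*. It is the degree of the coefficients in $R$.

### Dimensions

Put $w=x^2-xu+u^2$ and $v=yz(px-qu)$.

**Lemma 1.** $J:f=(w)+(x,u)^3+(x^2y,\ zu^2,\ v)$.

*Proof.* As a $\bar Q$-module, $S$ is a direct sum of cyclic modules. The generators $1,x,u,xu$ are free, $x^2$ and $x^2u$ have annihilator $(y)$, $u^2$ and $xu^2$ have annihilator $(z)$, and $x^2u^2$ has annihilator $(y,z)$. We find the annihilator of $f$ in each degree $d$ with respect to $x,u$. It is zero for $d=0$ and everything for $d\ge3$. Let $g,h,l\in\bar Q$.

For $d=1$,
$$(gx+hu)f=gp\,x^2+(gq+hp)\,xu+hq\,u^2.$$
This vanishes exactly when $y\mid g$, $z\mid h$ and $(g,h)$ is a multiple of $(p,-q)$. That is, it vanishes exactly when $gx+hu\in\bar Qv$.

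For $d=2$,
$$(gx^2+hxu+lu^2)f=(g+h)z^2\,x^2u+(h+l)y^2\,xu^2.$$
This vanishes exactly when $y\mid g+h$ and $z\mid h+l$. Since $gx^2+hxu+lu^2=-hw+(g+h)x^2+(h+l)u^2$, the annihilator in this degree is generated by $w$. ∎

Let $B=Q/\big((w)+(x,u)^3\big)$, with ideals $N'=(x^2y,zu^2)$ and $N=N'+(v)$. By Lemma 1 there is an exact sequence
$$0\to N(-3)\to B(-3)\xrightarrow{\ f\ }S\to R\to0. \tag{1}$$
Its first three terms are easy to resolve over $Q$.

- $S$ is the tensor product of $k[x,y]/x^2(x,y)$ and $k[z,u]/u^2(z,u)$. Each factor has two relations of degree 3 and one syzygy of degree 4.
- $B$ is extended from a quotient of $k[x,u]$ with Hilbert function $1,2,2$, defined by one quadric and two cubics. The Hilbert function forces two syzygies of degree 4.
- $B$ is $\bar Q$-free on $1,x,u,x^2,u^2$, and $xv,uv\in N'$. Hence $N'\cong\bar Q(-3)^2$ and $N/N'\cong\bar Q(-5)$. The module $\bar Q$ is resolved by the Koszul complex on $x,u$.

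The horseshoe lemma and two mapping cones now give a free resolution of $R$. The table lists the internal degrees of its generators, with exponents denoting multiplicities.

| source | $i=0$ | $i=1$ | $i=2$ | $i=3$ | $i=4$ | $(y,z)$-degree |
|---|---|---|---|---|---|---|
| $S$ | $0$ | $3^4$ | $4^2,\ 6^4$ | $7^4$ | $8$ | $\le2$ |
| $B$ | | $3$ | $5,\ 6^2$ | $7^2$ | | $2$ |
| $N'$ | | | $6^2$ | $7^4$ | $8^2$ | $3$ |
| $N/N'$ | | | $8$ | $9^2$ | $10$ | $6$ |

No internal degree occurs in two consecutive homological degrees. So the resolution is minimal, and the table gives the degrees of a basis of $H$. In particular $H(S)\to H$ is injective, and $H_0,\dots,H_4$ have dimensions $1,5,12,12,4$.

### Products

**Lemma 2.** *Every class of level at least 3 annihilates the augmentation ideal $H_+$.*

*Proof.* Levels add under multiplication, and $H_+$ has levels $2,3,4,6$ only. So a nonzero product of this kind would lie in level 6, with factors of levels $2,4$ or $3,3$. By the table, its $(y,z)$-degree would be at most 5. But all of level 6 has $(y,z)$-degree 6. ∎

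The remaining products can be computed in $K$ itself. Consider the seven cycles
$$a_1=x^2e_x,\qquad a_2=xy\,e_x,\qquad a_3=x^2e_xe_y,$$
$$b_1=u^2e_u,\qquad b_2=zu\,e_u,\qquad b_3=u^2e_ue_z,\qquad c=pe_x+qe_u.$$
They lie in the ideal $(e_x,e_u)$, so any product of three of them is zero. Also $a_ia_j=b_ib_j=c^2=0$. Finally, $qx^2-pu^2+xyzu\equiv(x-u)f$ modulo $J$, and therefore
$$a_1c+b_1c+a_2b_2=(qx^2-pu^2+xyzu)\,e_xe_u=0\quad\text{in }K. \tag{2}$$
So the subalgebra $C\subset K$ generated by these cycles is spanned by
$$1,\ a_i,\ b_j,\ a_ib_j\quad(1\le i,j\le3),\qquad c,\ a_1c,\ a_2c,\ a_3c,\ b_2c,\ b_3c. \tag{3}$$

**Lemma 3.** *The 22 cycles in (3) are linearly independent in $H$.*

*Proof.* The classes of $1,a_1,a_2,a_3$ form a basis of the Koszul homology of $k[x,y]/(x^3,x^2y)$: the last three correspond to its two relations and its socle. The same applies to the $b_j$. By the Künneth formula, the first sixteen elements of (3) form a basis of $H(S)\subset H$.

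The connecting map $H\to H(fS)\cong H(B/N)$ kills $H(S)$. It sends $mc$ to $\pm m$ for every cycle $m$ of $S\otimes\Lambda$, because $\partial(mc)=\pm mf$ there. So it suffices to show that $1,a_1,a_2,a_3,b_2,b_3$ are independent in $H(B/N)$.

The connecting map $H(B/N)\to H(N)$ kills $1$ and $a_1$. It sends $a_2,a_3,b_2,b_3$ to
$$x^2y,\qquad -x^2y\,e_x,\qquad zu^2,\qquad -zu^2e_u.$$
These are independent in $H(N)$, since their coefficients lie in the lowest degree of $N$, while boundaries have coefficients in $\mathfrak mN$.

Lastly, $1\ne0$ in $H_0(B/N)$. The class of $a_1$ corresponds to $x^3$ in $H_1(B/N)=(J:f)/\mathfrak m(J:f)$. It is nonzero by Lemma 1, because $w\nmid x^3$. ∎

Thus $C$ embeds in $H$. It has dimensions $1,5,9,6,1$ in homological degrees $0,\dots,4$, and it contains the whole of level 2, which has dimension 7. Write $H=C\oplus Y$, with $Y$ homogeneous for $i$ and $j$. Then $Y$ has dimensions $3,6,3$ in homological degrees $2,3,4$, and $YH_+=0$ by Lemma 2.

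We can therefore grade the algebra $H$ by *length*:
$$H=k\oplus H^{(1)}\oplus H^{(2)}.$$
Here $H^{(1)}$ is spanned by $Y$ and the seven cycles, and $H^{(2)}$ is spanned by the fourteen products in (3). With $t$ marking length and $s$ marking homological degree, the Hilbert series is
$$h(t,s)=1+t(5s+5s^2+6s^3+3s^4)+t^2(7s^2+6s^3+s^4). \tag{4}$$

## 3. From the Koszul homology back to $R$

Put $P_H(Z)=\sum_{n,i}\dim\operatorname{Tor}^H_n(k,k)_i\,Z^{n+i}$, where $i$ is the homological degree inherited from $H$.

**Proposition 4.** *There are quasi-isomorphisms of DG algebras $K\leftarrow D\to H$, where $H$ has zero differential. Moreover $P_R(Z)=(1+Z)^4P_H(Z)$.*

*Proof.* In this proof, subscripts refer to internal degree. By Lemma 3 we can extend $C$ to a space $X$ of cycles, homogeneous for $i$ and $j$, that maps isomorphically onto $H$. Put
$$D=X+K_{\ge8}.$$
By the table, $X_+$ lives in internal degrees $3,\dots,10$, and $X_3+X_4\subset C$. Hence a product of two homogeneous elements of $X_+$ lies in $C$ or in $K_{\ge8}$. So $D$ is a DG subalgebra. The inclusion $D\to K$ is a quasi-isomorphism, because in each internal degree $D$ equals either $X$ or $K$. Write $K_{\ge8}=X_{\ge8}\oplus L$, with $L$ an acyclic graded subcomplex (the boundaries plus a complement of the cycles). Then $D_+L\subset K_{\ge11}\subset L$, so $L$ is an acyclic DG ideal of $D$. The quotient $D/L$ has zero differential, and so it is the algebra $H$.

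For the formula, take a minimal semifree resolution $G=D\otimes T$ of $k$ over $D$, so that $\partial G\subset D_+G$. One constructs it from $D$ by adjoining generators to kill a basis of the homology in internal degrees $1,2,\dots$ in turn. Tensoring with a semifree module preserves quasi-isomorphisms [FHT, §6]. So both $H\otimes_DG$ and $K\otimes_DG$ have homology $k$.

The first is a minimal semifree resolution of $k$ over $H$. Hence $T$, graded homologically, has Hilbert series $P_H$. The second is $R\otimes\Lambda\otimes T$, a free resolution of $k$ over $R$. It is minimal, because $\partial K\subset\mathfrak mK$ and because $D_+$ lies in levels $\ge2$, hence in $\mathfrak mK$. Thus $\operatorname{Tor}^R(k,k)\cong\Lambda\otimes T$. ∎

## 4. The Poincaré series of $H$

### Reduction to the diagonal

Let $\Delta(t,s)$ be the series whose coefficient of $t^ns^i$ is the dimension of the length $n$ part of $\operatorname{Tor}^H_n(k,k)_i$.

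**Lemma 5** (Löfwall [L]). 
$$\frac{Z}{P_H(Z)}=\frac{1+Z}{\Delta(Z,Z)}-h(-Z,Z).$$

*Proof.* We suppress $s$. Let $\Pi(r,t)$ be the series of $\operatorname{Tor}^H_n(k,k)$, with $r$ marking $n$ and $t$ marking length.

Put $M_0=k$, and suppose $M_n$ is a module generated in length $n$. The kernel of its minimal free cover lives in lengths $n+1$ and $n+2$. So this kernel is the direct sum of the submodule $M_{n+1}$ generated by its length $n+1$ part and some copies of $k$ in length $n+2$. Let $\theta(t)$ be the Hilbert series of all these copies of $k$, for all $n$ together.

In the minimal resolution of $k$, each such copy contributes $r^{n+1}t^{n+2}\Pi$, which has no diagonal terms. The covers of the $M_n$ contribute exactly the diagonal. Hence
$$\Pi(r,t)=\Delta(rt)+r^{-1}\theta(rt)\,\Pi(r,t).$$
Taking Euler characteristics in the resolution gives $\Pi(-1,t)h(t)=1$. It follows that $\theta(t)=\Delta(t)h(-t)-1$. Substitute this above, and put $t=1$ and $r=s=Z$. ∎

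In the bar complex, the length $n$ part of $\operatorname{Tor}_n^H(k,k)$ is the subspace of $(H^{(1)})^{\otimes n}$ killed by each of the $n-1$ multiplications $a\otimes b\mapsto(-1)^{|a|}ab$ of adjacent factors. Dualizing, $\Delta(Z,Z)$ is the Hilbert series of the quadratic dual $H^!$. This algebra has a generator $a^*$ of degree $|a|+1$ for each basis element $a$ of $H^{(1)}$. For each of the fourteen products $m$ in (3), it has the relation
$$\sum_{a,b}(-1)^{|a|}\,(\text{coefficient of }m\text{ in }ab)\;a^*b^*=0.$$

Write $\alpha_i=a_i^*$, $\beta_j=b_j^*$ and $\gamma=c^*$. Then $\alpha_3,\beta_3$ have degree 3, and the other five have degree 2. By (2), $b_1c=-a_1c-a_2b_2$. So, with brackets denoting graded commutators, the fourteen relations are
$$\begin{gathered}
[\alpha_i,\beta_j]=0\quad\big((i,j)\ne(2,2)\big),\qquad [\alpha_i,\gamma]=[\beta_i,\gamma]=0\quad(i=2,3),\\
[\alpha_1,\gamma]=[\beta_1,\gamma]=[\alpha_2,\beta_2].
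\end{gathered} \tag{5}$$

Let $U$ be the algebra on these seven generators with relations (5), and let $U(Z)$ be its Hilbert series. The generators dual to $Y$ occur in no relation. Hence $H^!=\bigoplus_{n\ge0}U\otimes(Y^*\otimes U)^{\otimes n}$, where $Y^*$ is their span, and
$$\frac1{\Delta(Z,Z)}=\frac1{U(Z)}-3Z^3(1+Z)^2. \tag{6}$$

### The infinite product

Put $E=\prod_{n\ge1}(1-Z^{2n})$.

**Lemma 6.** $1/U(Z)=(1-2Z^2-Z^3)^2E$.

*Proof.* Given a graded algebra $A$ and graded derivations $\delta_i$ of $A$, we may adjoin variables $\xi_i$ subject only to $[\xi_i,a]=\delta_i(a)$. It is enough to impose this for generators $a$. As a graded vector space, the resulting algebra is $A\otimes k\langle\xi_i\rangle$. Indeed, it is spanned by the elements $a\omega$, with $a\in A$ and $\omega$ a word in the $\xi_i$. It also acts on $A\otimes k\langle\xi_i\rangle$, with $A$ acting by left multiplication and
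$$\xi_i(a\otimes\omega)=\delta_i(a)\otimes\omega+(-1)^{\deg\xi_i\deg a}\,a\otimes\xi_i\omega.$$
In this action $a\omega$ sends $1\otimes1$ to $a\otimes\omega$, which proves the claim.

We apply this twice. Start with the polynomial ring $k[\gamma_1,\gamma_2,\dots]$, where $\deg\gamma_n=2n$. Adjoin $\alpha_1$ using the derivation $\gamma_n\mapsto\gamma_{n+1}$, and $\alpha_2,\alpha_3$ using the zero derivation. The resulting algebra $A_1$ has the defining relations
$$[\gamma_m,\gamma_n]=0,\qquad[\alpha_1,\gamma_n]=\gamma_{n+1},\qquad[\alpha_2,\gamma_n]=[\alpha_3,\gamma_n]=0. \tag{7}$$
Now adjoin $\beta_1,\beta_2,\beta_3$ to $A_1$ using the derivations
$$\delta_1:\gamma_n\mapsto\gamma_{n+1},\qquad\delta_2:\alpha_2\mapsto-\gamma_2,\qquad\delta_3=0,$$
each zero on the generators not shown. They respect (7): $\delta_1$ only shifts indices, and for $\delta_2$ one needs only $[\gamma_2,\gamma_n]=0$. The resulting algebra $A_2$ has Hilbert series $1/\big((1-2Z^2-Z^3)^2E\big)$. It is presented by (7) together with
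$$\begin{gathered}
[\beta_1,\gamma_n]=\gamma_{n+1},\qquad[\beta_2,\gamma_n]=[\beta_3,\gamma_n]=0,\\
[\alpha_2,\beta_2]=\gamma_2,\qquad[\alpha_i,\beta_j]=0\quad\big((i,j)\ne(2,2)\big).
\end{gathered} \tag{8}$$

These relations include (5), with $\gamma=\gamma_1$. To prove $U\cong A_2$, define $\gamma_1=\gamma$ and $\gamma_{n+1}=[\alpha_1,\gamma_n]$ in $U$. We must deduce (7) and (8) from (5).

The element $\alpha_1-\beta_1$ commutes with $\alpha_1$ and $\gamma$, hence with every $\gamma_n$. So $\gamma_{n+1}=[\beta_1,\gamma_n]$ as well. Thus $\gamma_n$ can be written using only $\beta_1$ and $\gamma$, and so it commutes with $\alpha_2,\alpha_3$. It can also be written using only $\alpha_1$ and $\gamma$, and so it commutes with $\beta_2,\beta_3$. In particular, $\gamma_2=[\alpha_2,\beta_2]$ commutes with every $\gamma_n$. The identity
$$[\gamma_{m+1},\gamma_n]=[\alpha_1,[\gamma_m,\gamma_n]]-[\gamma_m,\gamma_{n+1}]$$
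now shows, by induction on $m\ge2$, that $\gamma_m$ commutes with every $\gamma_n$. Since $\gamma_1$ commutes with itself, all of (7) and (8) hold. ∎

## 5. Proof of the theorem

We have $1-2Z^2-Z^3=(1+Z)(1-Z-Z^2)$, and by (4),
$$h(-Z,Z)=1-5Z^2-5Z^3+Z^4+3Z^5+Z^6=(1+Z)^2(1-2Z-2Z^2+Z^3+Z^4).$$
Combining Proposition 4, Lemma 5, equation (6) and Lemma 6 gives
$$\begin{aligned}
\frac{Z(1+Z)^2}{P_R(Z)}&=\frac{Z}{(1+Z)^2P_H(Z)}\\
&=(1+Z)\big((1-Z-Z^2)^2E-3Z^3\big)-(1-2Z-2Z^2+Z^3+Z^4)\\
&=(1+Z)(1-Z-Z^2)^2E-1+2Z+2Z^2-4Z^3-4Z^4.
\end{aligned}$$
This is the stated formula.

Suppose $P_R$ were algebraic over $\mathbb C(Z)$. Then $E$ would be too, say $\sum_ig_i(Z)E^i=0$ with polynomials $g_i$ and $g_0\ne0$. For $0<Z<1$ and every $m$, we have $0\le E\le\prod_{n\le m}(1-Z^{2n})$, which is $O((1-Z)^m)$ as $Z\to1^-$. So $g_0$ would vanish to every order at $Z=1$, a contradiction.

Finally, the quotient of $k[[x,y,z,u]]$ by the same five cubics is the $\mathfrak m$-adic completion $\widehat R$, a noetherian local ring of embedding dimension four. It is flat over $R$, so the minimal resolution of $k$ over $R$ extends to a minimal resolution over $\widehat R$. Hence $P_{\widehat R}=P_R$. ∎

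## References

[A] D. J. Anick, *A counterexample to a conjecture of Serre*, Ann. of Math. **115** (1982), 1–33; correction, **116** (1982), 661.

[FHT] Y. Félix, S. Halperin and J.-C. Thomas, *Rational Homotopy Theory*, Graduate Texts in Mathematics 205, Springer, 2001.

[L] C. Löfwall, *On the subalgebra generated by the one-dimensional elements in the Yoneda Ext-algebra*, in: Algebra, Algebraic Topology and their Interactions, Lecture Notes in Math. 1183, Springer, 1986, 291–338.

[LR] C. Löfwall and J.-E. Roos, *Cohomologie des algèbres de Lie graduées et séries de Poincaré–Betti non rationnelles*, C. R. Acad. Sci. Paris **290** (1980), A733–A736.

[R] J.-E. Roos, *A commutative noetherian local ring of embedding dimension 4 having a transcendental series of Betti numbers*, arXiv:1702.04262 (2017).
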